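\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{On the Cameron-Praeger conjecture for 6-designs of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{\underline{ABSTRACT}}\end{center}

Cameron and Praeger conjectured in 1993 that a block-transitive $6$-$(v,k,\lambda)$ design must be trivial. The case $\lambda=1$ was recently completed by Wang, Huang and Liu. We prove the conjecture whenever $\lambda$ is prime, and for every odd $\lambda$ unless $\lambda>v$ and $v-1$ is a proper prime power. With no assumption on $\lambda$, we show that a counterexample with $v$ large satisfies $\lambda>v^{7/10-\varepsilon}$. Hence, for every index, the conjecture has at most finitely many exceptions. The proofs combine a rank argument over $\GF(2)$ with Runge's method.

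\section{Introduction}

A $t$-$(v,k,\lambda)$ design $\D=(\mathcal P,\mathcal B)$ consists of a set $\mathcal P$ of $v$ \emph{points} and a set $\mathcal B$ of $k$-subsets of $\mathcal P$, the \emph{blocks}, such that any $t$ points lie in exactly $\lambda\geq1$ blocks. The number $\lambda$ is the \emph{index}. The design is \emph{non-trivial} if some $k$-subset is not a block. It is \emph{block-transitive} if some group of permutations of $\mathcal P$ has $\mathcal B$ as an orbit.

Cameron and Praeger \cite{CP} proved that a non-trivial block-transitive $t$-design has $t\leq7$, and conjectured that $t\leq 5$. This is the \textbf{Cameron-Praeger conjecture}. They showed that the group of a counterexample must be affine over $\GF(2)$ or act on a projective line.

Later work restricts either the block size or the index. Chen and Liu \cite{CL} excluded $k\leq100$, and Tan, Liu and Chen \cite{TLC} excluded $k\leq10000$ for almost simple groups. For $\lambda=1$, Huber \cite{Huber} left only certain groups $\PGaL(2,2^e)$ and $\PGaL(2,3^e)$, and Wang, Huang and Liu \cite{WHL} eliminated these. For $\lambda=2$, Wang, Huang, Zhang and Liu treated the case $k\mid v$ (see \cite[Section 1]{WHL}). As far as we know, the conjecture has not been established for any index $\lambda\geq2$, even up to finitely many exceptions.

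Our first theorem contains these results on $\lambda=1$ and $\lambda=2$. The second applies to every index.

\begin{theorem}\label{main1}
Let $\D$ be a non-trivial block-transitive $6$-$(v,k,\lambda)$ design. Then $\lambda$ is neither $1$ nor a prime. Moreover, if $\lambda$ is odd, then $\lambda>v$ and $v-1=p^e$ with $p$ prime and $e\geq2$.
\end{theorem}

\begin{theorem}\label{main2}
For every $\varepsilon>0$ there is a $v_0$ such that every non-trivial block-transitive $6$-$(v,k,\lambda)$ design with $v\geq v_0$ satisfies
\[
\lambda>v^{7/10-\varepsilon}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For each $\lambda$, there are at most finitely many non-trivial block-transitive $6$-designs of index $\lambda$. There are also at most finitely many with $\lambda\leq k$.
\end{corollary}

We do not prove the full conjecture, and we have not computed $v_0$. The smallest index not completely settled here is $\lambda=4$.

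The idea of counting the blocks fixed by an involution is taken from \cite{WHL}, and the use of the pointwise stabiliser of a $3$-dimensional subspace from \cite{Huber}. Theorem \ref{main2} uses Runge's method \cite{Runge}. Integer-valued auxiliary functions of $v$ and $k$ were used in a similar spirit by Xiang \cite{Xiang} for tight designs. Divisibility between values of polynomials was studied geometrically by Corvaja and Zannier \cite{CZ}.

\section{Preliminaries}

Write $x^{(j)}=x(x-1)\cdots(x-j+1)$. Throughout, $\D$ is a non-trivial $6$-$(v,k,\lambda)$ design with $b$ blocks, $G$ is a block-transitive group of automorphisms, and $G_B$ is the stabiliser of a block $B$.

For $j\leq6$, every $j$-set lies in $\lambda_j=bk^{(j)}/v^{(j)}$ blocks. By inclusion-exclusion, the number of blocks disjoint from a $j$-set also depends only on $j$. Non-triviality therefore gives
\begin{equation}\label{range}
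7\leq k\leq v-7,
\end{equation}
and the complements of the blocks form a $6$-design as well.

\begin{lemma}[\cite{RW}]\label{RW}
We have $b\geq\binom v3$. Equivalently, $k^{(6)}\leq6\lambda(v-3)(v-4)(v-5)$.
\end{lemma}

\begin{lemma}[\cite{CP}]\label{types}
One of the following holds.
\begin{enumerate}[{\rm(1)}]
\item \emph{Affine case:} $v=2^d$ with $d\geq4$ and $G\leq\AGL(d,2)$, with equality if $d\geq6$.
\item \emph{Projective case:} $\mathcal P=\GF(q)\cup\{\infty\}$ with $q=p^e\geq13$, and $\PSL(2,q)\leq G\leq\PGaL(2,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{CP}, $G$ is $3$-homogeneous, and $v\geq14$ by (\ref{range}). In the classification of such groups (listed in \cite{Huber}), the other possibilities have socle $A_v$ or $M_v$, the latter with $22\leq v\leq24$. The first gives a trivial design. In the second, $19$ divides $\lambda v^{(6)}=bk^{(6)}$ but not $|G|$. Thus $k\geq19$, contrary to (\ref{range}).
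\end{proof}

\begin{lemma}[\cite{TLC}]\label{TLC}
If $G$ is almost simple, then $k>10000$.
\end{lemma}

Lemma \ref{TLC} is used only in Lemmas \ref{odd} and \ref{two}. Next, put
\begin{equation}\label{aj}
a_4=\frac{k^{(4)}}{v-3},\qquad a_5=\frac{k^{(5)}}{(v-3)(v-4)},\qquad a_6=\frac{k^{(6)}}{(v-3)(v-4)(v-5)}.
\end{equation}

\begin{lemma}\label{int}
In the projective case, $ea_4$, $ea_5$, $ea_6$ and $ea_6/\lambda$ are integers, and $|G_B|\leq6|G|/v^{(3)}\leq6e$.
\end{lemma}

\begin{proof}
We have $a_j=\lambda_jv^{(3)}/b$, and $b$ divides $|\PGaL(2,q)|=ev^{(3)}$. The bound follows from Lemma \ref{RW}.
\end{proof}

For a subgroup or element $H$ of $G$, let $\Fix(H)$ be the set of blocks it fixes. Double counting gives
\begin{equation}\label{fix}
|\Fix(H)|=\frac{|N_G(H)|\,\nu(H)}{|G_B|},
\end{equation}
where $\nu(H)$ is the number of conjugates of $H$ in $G_B$. For an element, $N_G(H)$ means its centraliser. We often use the following observation: if a $2$-subgroup of $G$ preserves a $j$-set, then the number of its fixed blocks containing that set is congruent to $\lambda_j$ modulo $2$.

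\begin{lemma}[see {\cite[II.8]{Hup}}]\label{psl}
Let $T=\PSL(2,q)$, and let $\omega\in T$ be an involution with $n$ cycles of length $2$ on the projective line.
\begin{enumerate}[{\rm(1)}]
\item If $q$ is even, then $n=q/2$ and $|C_T(\omega)|=2n$.
\item If $q$ is odd, then $2n\geq q-1$, $|C_T(\omega)|=2n$ and $|C_{\PGL(2,q)}(\omega)|=4n$. The Sylow $2$-subgroups of $T$ are dihedral, and a Klein four-subgroup of $T$ has normaliser of order $24$ in $\PGL(2,q)$.
\end{enumerate}
\end{lemma}

Finally we recall two standard facts on plane curves.

\begin{lemma}[see \cite{Fulton} and {\cite[Chapter IV]{Serre}}]\label{adj}
Let $Q\in\C[X,Y]$ be irreducible and involve both variables. Let $C$ be the smooth projective model of $Q=0$, with coordinate functions $x,y$. Let $(j,i)$ be a point of $Q=0$ of multiplicity $\mu$. Then, summing over the points $P\in C$ above $(j,i)$,
\[
\sum_P\min\{\ord_P(x-j),\ord_P(y-i)\}=\mu,\qquad
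\sum_P\ord_P\frac{dy}{Q_X(x,y)}\leq-\mu(\mu-1),
\]
where $Q_X=\partial Q/\partial X$.
\end{lemma}

\section{The proof of Main Theorem \ref{main1}}

We first deal with the affine case, in a form that serves both theorems.

\begin{lemma}\label{affine}
In the affine case, $\lambda$ is even and $\lambda\geq v/8\geq32$.
\end{lemma}

\begin{proof}
Let $X$ be a block or the complement of a block, and let $x=|X|$. There are $v^{(3)}/24$ affine planes, and each lies in $bx^{(4)}/v^{(4)}$ images of $X$. So $X$ contains exactly $\binom x4/(v-3)$ planes (compare \cite[Proposition 3.6]{CP}).

If $4\leq d\leq7$, then $v-3\in\{13,29,61,125\}$ divides $k^{(4)}$. This forces $k\geq v-3$, contrary to (\ref{range}). So $d\geq8$ and $G=\AGL(d,2)$. Also $\binom x4\geq253$, whence $x\geq11$.

Fix a complete flag $V_1<\dots<V_d=\GF(2)^d$. Let $U$ be the group of linear maps that preserve the flag and fix $V_3$ pointwise. It is a $2$-group, transitive on $V_j\setminus V_{j-1}$ for each $j\geq4$. We claim that $U$ fixes no block.

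Suppose that $U$ fixes a block. Let $X$ be this block or its complement, whichever lies in $V_{d-1}$, and take $j$ minimal with $X\subseteq V_j$. Then $4\leq j\leq d-1$ and $X\supseteq V_j\setminus V_{j-1}$, so $x\geq2^{j-1}$. By the Cauchy-Schwarz inequality, at least $x^4/2^j$ ordered quadruples from $X$ have sum zero. At most $3x^2$ of them have a repeated entry, and the others are ordered planes. Therefore
\[
\frac{x^4}{2^j}-3x^2\leq\frac{x^{(4)}}{v-3}\leq\frac{x^4}{v}\leq\frac{x^4}{2^{j+1}}.
\]
Thus $x^2\leq12\cdot2^{j-1}\leq12x$. It follows that $2^{j-1}\leq8$ and $x^2\leq96$, contradicting $x\geq11$. This proves the claim.

Let $S$ be a $6$-subset of $V_3$. The group $U$ permutes the $\lambda$ blocks containing $S$ and fixes none, so $\lambda$ is even. The pointwise stabiliser $H$ of $V_3$ in $\GL(d,2)$ also permutes these blocks. It contains $U$, and it is the normal closure in $H$ of a subgroup $L\cong\GL(d-3,2)$. Hence $L$ acts non-trivially. Since $d-3\geq5$, a non-trivial action of $L$ has degree at least $2^{d-3}-1$ \cite[Table 5.2.A]{KL}. As $\lambda$ is even, $\lambda\geq2^{d-3}$.
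\end{proof}

For the rest of this section we are in the projective case. Let $T$, $\omega$ and $n$ be as in Lemma \ref{psl}. We call the $2$-cycles of $\omega$ \emph{pairs}.

\begin{lemma}\label{rank}
If $\lambda$ is odd and $\lambda_4$ is even, then $k\,|\Fix(\omega)|\geq2n(n-2)$.
\end{lemma}

\begin{proof}
Any three pairs lie in an odd number of fixed blocks, and any two pairs lie in an even number. Fix a pair $\pi$. Let $M$ be the incidence matrix of the other $n-1$ pairs against the fixed blocks containing $\pi$. Over $\GF(2)$ we have $MM^{\top}=J-I$, where $J$ is the all-one matrix. This has rank at least $n-2$. So every pair lies in at least $n-2$ fixed blocks, while a block contains at most $k/2$ pairs.
\end{proof}

\begin{lemma}\label{prime}
If $\lambda$ is odd, then $e\geq2$.
\end{lemma}

\begin{proof}
Suppose that $q$ is prime, so that $G=T$ or $G=\PGL(2,q)$. Since $\omega$ preserves a $6$-set, it fixes a block. If $G=T$, then $|G_B|\leq3$ by Lemma \ref{int}, so $|G_B|=2$.

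If $G=\PGL(2,q)$, choose $c$ with $-c$ a non-square. The four-group $E=\langle z\mapsto-z,\ z\mapsto c/z\rangle$ is not contained in $T$. It preserves the union of $\{0,\infty\}$ and a regular orbit, so it fixes a block. Since $|G_B|\leq6$, the group $G_B$ is conjugate to $E$.

In both cases $|G_B\cap T|=2$, and (\ref{fix}) gives $|\Fix(\omega)|=n$. A four-subgroup of $T$ preserves a $4$-set but fixes no block, so $\lambda_4$ is even. Lemma \ref{rank} now gives $k\geq2(n-2)\geq v-6$, contrary to (\ref{range}).
\end{proof}

\begin{lemma}\label{large}
Let $\lambda$ be odd. If $q$ is odd, then $v\leq6ek+6$. If $q=2^e$ with $e\geq18$, then $v\leq2ek+5$.
\end{lemma}

\begin{proof}
First let $\lambda_4$ be even. By (\ref{fix}) and Lemma \ref{psl}, $|\Fix(\omega)|$ is at most $4en$ for odd $q$ and at most $2en$ for even $q$. Lemma \ref{rank} gives $v\leq4ek+6$ and $v\leq2ek+5$, respectively.

Next let $\lambda_4$ and $q$ be odd, and let $E$ be a four-subgroup of $T$. At least $v-6$ points lie in regular $E$-orbits, and each such orbit lies in a block fixed by $E$. Thus $v-6\leq k|\Fix(E)|$.

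Put $H=G_B\cap T$. It contains a four-group, so its Sylow $2$-subgroups are dihedral. If they have order $4$, then $H$ has one class of four-subgroups. Otherwise it has at most two classes, each with normaliser of order at least $8$. In either case $\nu(E)\leq|H|/4$. Since $|N_G(E)|\leq24e$, formula (\ref{fix}) gives $|\Fix(E)|\leq6e$, as required.

Finally let $\lambda_4$ be odd and $q=2^e$. Each of the $(q-1)(q-2)/6$ additive subgroups of order $4$ in $\GF(q)$ is preserved by its own group of translations. So each of these translation groups is conjugate to a subgroup of $G_B$. An element conjugating one of them to another fixes $\infty$, and therefore acts on them through $\Gamma\mathrm L(1,q)$, of order $e(q-1)$. Hence they represent at least $(q-2)/(6e)$ conjugacy classes. But $G_B$ has at most $|G_B|^2/6\leq6e^2$ four-subgroups. Thus $2^e-2\leq36e^3$, which fails for $e\geq18$.
\end{proof}

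\begin{lemma}\label{odd}
If $\lambda$ is odd, then $\lambda>v$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\leq v$. Then $k^{(6)}<6v^4$ by Lemma \ref{RW}. Since $k>10^4$, we get $k^6<6.02v^4$. In particular $v>6\cdot10^5$.

If $q$ is even, then $e\geq20$. Lemma \ref{large} gives $(v-5)^6<6.02(2e)^6v^4$, so $2^e<20e^3$. This is false for $e\geq20$.

If $q$ is odd, the same argument gives $6\cdot10^5<v<532e^3$, so $e\geq11$. But $5^e>532e^3$ for $e\geq11$, so $p=3$. Then $v>6\cdot10^5$ forces $e\geq13$, and $3^e>532e^3$ in this range, a contradiction.
\end{proof}

For index $2$ we use elements of order $3$ in place of involutions.

\begin{lemma}\label{two}
We have $\lambda\neq2$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=2$. Put $m=a_6=2v^{(3)}/b$. Then $m\leq12$ by Lemma \ref{RW}, and $M=em$ is an integer. Write $v=3l+f$ and $k=3\kappa+r$ with $0\leq f,r\leq2$, and put $h=3\kappa$.

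An element $\tau\in\PGL(2,q)$ of order $3$ lies in $T$ and has $l$ cycles of length $3$. By sharp $3$-transitivity there are $v^{(3)}/(3l)$ such elements. The two blocks containing any two $3$-cycles of $\tau$ are both fixed by $\tau$, and every fixed block contains $\kappa$ such cycles. Therefore
\[
|\Fix(\tau)|=\frac{2l(l-1)}{\kappa(\kappa-1)}.
\]
Let $\nu$ be the number of elements of order $3$ in $G_B\cap\PGL(2,q)$. Counting the pairs $(\tau,B)$ with $B^\tau=B$ gives $b\nu=|\Fix(\tau)|\,v^{(3)}/(3l)$, that is,
\begin{equation}\label{par}
m(v-3-f)=\nu h(h-3).
\end{equation}
Together with (\ref{aj}) and $k>10^4$, this gives
\[
\frac{m^2}{\nu^3}=\frac{h^3(h-3)^3}{k^{(6)}}\cdot\frac{(v-3)(v-4)(v-5)}{(v-3-f)^3}\in(0.99,\,1.01).
\]
The number $\nu$ is positive and even, and $\nu\equiv2\pmod3$ by Frobenius' theorem. As $m\leq12$, we must have $\nu=2$ and $2.8<m<2.9$. Now (\ref{par}) gives $v<k^2$, so $e<2\log_2k$. Since $k>10^4$, it follows that $20e<k-5$ and $5e^2<k-4$.

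The number $ea_5=M(v-5)/(k-5)$ is an integer. Reducing $e$ times (\ref{par}) modulo $k-5$, we find that $k-5$ divides
\[
2e(5-r)(2-r)-M(2-f).
\]
This integer has absolute value at most $20e$, so it is zero. Since $2(5-r)(2-r)\in\{20,8,0\}$ and $m(2-f)<6$, we get $r=f=2$.

Thus $M(v-5)=2e(k-2)(k-5)$ and $a_5=2(k-2)$. Since $ea_4=ea_5(v-4)/(k-4)$ is an integer, $k-4$ divides $2e(k-2)M(v-4)$. Modulo $k-4$, this product is $4e(M-4e)=4e^2(m-4)$. The latter is non-zero and has absolute value less than $5e^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{affine} settles the affine case. In the projective case, the assertions on odd $\lambda$ are Lemmas \ref{prime} and \ref{odd}. By Lemma \ref{int}, $\lambda$ divides $ek^{(6)}$, so every prime factor of $\lambda$ is less than $v$. Hence $\lambda$ is neither $1$ nor an odd prime. Lemma \ref{two} excludes $\lambda=2$.
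\end{proof}

\section{The proof of Main Theorem \ref{main2}}

The projective case will follow from a purely arithmetic statement.

\begin{proposition}\label{dioph}
Let $0<\theta_0<37/60$. There are only finitely many triples of positive integers $(k,v,e)$ such that
\[
6\leq k\leq v^{\theta_0},\qquad e\leq\log_2v,\qquad ea_4,\ ea_5,\ ea_6\in\Z,
\]
where the $a_j$ are defined by {\rm(\ref{aj})}.
\end{proposition}

Suppose that there are infinitely many such triples, which we call \emph{solutions}. Then $v\to\infty$. Since $ea_6\geq1$, we have $k\geq v^{1/2-o(1)}$. We first place the solutions on a curve, and then show that no such curve exists.

\begin{lemma}\label{aux}
There is an irreducible $Q\in\Q[X,Y]$ such that $Q(k,v)=0$ for infinitely many solutions.
\end{lemma}

\begin{proof}
For $i=3,4,5$, let $I_i=(Y-i,\,X^{(i+1)})\subset\Q[X,Y]$. This is the ideal of the points $(0,i),\dots,(i,i)$, so $I_i^c$ has codimension $(i+1)c(c+1)/2$. Put $(c_3,c_4,c_5)=(15n,12n,10n)$. Then $I=I_3^{c_3}\cap I_4^{c_4}\cap I_5^{c_5}$ has codimension at most $1110n^2+O(n)$.

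There are at least $(37n-1)^2/(2\theta_0)$ monomials $X^sY^t$ with $\theta_0s+t\leq37n-1$, and $37^2/(2\theta_0)>1110$. So, for a suitable fixed $n$, some non-zero $F\in I$ involves only these monomials.

For a solution, $v-i$ divides $ek^{(i+1)}$. Hence there is a fixed positive integer $D$ such that $De^{15n}F(k,v)$ is an integer multiple of $(v-i)^{c_i}$ for each $i$. The least common multiple of these three numbers is at least $2^{-10n}(v-5)^{37n}$. On the other hand, $De^{15n}F(k,v)=O\bigl((\log v)^{15n}v^{37n-1}\bigr)$. Thus $F(k,v)=0$ for all large solutions, and we take a suitable irreducible factor of $F$.
\end{proof}

Since $k$ and $v$ both tend to infinity, $Q$ involves both variables. It has infinitely many rational zeros, so it is absolutely irreducible. Let $C$ be its smooth projective model over $\Q$, with coordinate functions $x,y$, and put
\[
N=\deg y=\deg_XQ,\qquad K=\deg x=\deg_YQ,\qquad\theta=K/N.
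\]
Regard $a_4,a_5,a_6$ as functions on $C$ by substituting $(x,y)$ for $(k,v)$. All but finitely many solutions on $Q=0$ give rational points of $C$. Passing to a subsequence, we may assume that these points are distinct and converge in $C(\C)$ to a pole $P_\infty$ of $y$. Let $\Sigma$ be the Galois orbit of $P_\infty$.

\begin{lemma}\label{poles}
All poles of $x,y,a_4,a_5,a_6$ lie in $\Sigma$. Moreover, $\ord_Px=\theta\,\ord_Py$ for $P\in\Sigma$, and $1/2\leq\theta<37/60$.
\end{lemma}

\begin{proof}
Suppose that one of the five functions has a Galois orbit of poles $\Sigma'\neq\Sigma$. By the Riemann-Roch theorem, some non-zero $\varphi\in\Q(C)$ vanishes on $\Sigma$ and has poles only in $\Sigma'$. It is regular wherever all five functions are regular, so it is integral over $\Q[x,y,a_4,a_5,a_6]$.

Evaluate an integral equation for $\varphi$ at our points. For suitable fixed positive integers $D$ and $c$, the rational number $De^c\varphi$ is an algebraic integer, hence an integer. But $\varphi(P_\infty)=0$, so $\varphi=O(v^{-\eta})$ along the sequence for some $\eta>0$. Thus $\varphi$ has infinitely many zeros, which is impossible.

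By Galois invariance, each of $x$ and $y$ has a constant pole order on $\Sigma$. The ratio of these orders is $K/N$. So $k/v^\theta$ tends to a non-zero limit along the sequence, and $1/2\leq\theta\leq\theta_0$.
\end{proof}

Since $x$ and $y$ have the same poles, we may take $Q$ monic in $X$. Then, for $z\in\C$,
\begin{equation}\label{fibre}
Q(X,z)=\prod_{y(P)=z}(X-x(P))^{\ord_P(y-z)}.
\end{equation}
These roots are $O(|z|^\theta)$ as $z\to\infty$. So their $r$-th elementary symmetric function and their $r$-th power sum are polynomials in $z$ of degree at most $\theta r$. In particular, every monomial $X^sY^t$ of $Q$ satisfies $\theta s+t\leq K$, and the coefficient of $Y^K$ is a non-zero constant $\rho$.

For $3\leq i\leq5$ and $0\leq j\leq5$, let $\mu_{ij}$ be the multiplicity of the curve $Q=0$ at $(j,i)$, taken to be $0$ if $Q(j,i)\neq0$.

\begin{lemma}\label{mult}
The following statements hold.
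\begin{enumerate}[{\rm(1)}]
\item $Q(X,i)=\prod_{j=0}^i(X-j)^{\mu_{ij}}$. In particular $\sum_j\mu_{ij}=N$, and $\mu_{ij}=0$ for $j>i$.
\item $\sum_i\mu_{ij}\leq K$ for each $j$.
\item $\sum_jj^r\mu_{ij}$ is independent of $i$ for $r=0,1$, and is an affine function of $i$ for $r=2,3$.
\item $\sum_{i,j}\mu_{ij}^2\leq KN+2N-K+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y(P)=i$. By Lemma \ref{poles}, $a_{i+1}$ is regular at $P$. Hence $x(P)=j$ for some $j\in\{0,\dots,i\}$, and $\ord_P(x-j)\geq\ord_P(y-i)$. Lemma \ref{adj} and (\ref{fibre}) now give (1).

The polynomial $Q(j,Y)$ has degree $K$ and is divisible by $\prod_i(Y-i)^{\mu_{ij}}$, which gives (2). Statement (3) follows from the degrees of the power sums, since $\theta<1$ and $3\theta<2$.

For (4), consider the differential $dy/Q_X(x,y)$, whose divisor has degree at least $-2$. Let $y$ have a pole of order $n_P$ at $P\in\Sigma$, so that $\sum n_P=N$. There $dy$ has a pole of order $n_P+1$, and $Q_X(x,y)$ has order at least $-(K-\theta)n_P$. So $\Sigma$ contributes at most $KN-K-N-1$ to the degree. By Lemma \ref{adj}, the other points contribute at most $-\sum\mu_{ij}(\mu_{ij}-1)$. Thus
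\[
\sum\mu_{ij}(\mu_{ij}-1)\leq KN-K-N+1.
\]
Adding $\sum\mu_{ij}=3N$ gives (4).
\end{proof}

Let $\alpha,\beta,\gamma\in\Z^6$ be the rows $(\mu_{3j})$, $(\mu_{4j})$, $(\mu_{5j})$, indexed by $j=0,\dots,5$. Put
\[
c=\alpha+\beta+\gamma,\qquad u=\gamma-\alpha,\qquad w=\alpha-2\beta+\gamma.
\]

\begin{lemma}\label{three}
We have $(K,N)=(3,5)$, $w=0$ and $c=(3,3,3,3,3,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{mult}(3), $w$ is orthogonal to $1,j,j^2,j^3$. Hence
\[
w=A(1,-4,6,-4,1,0)+B(0,1,-4,6,-4,1)
\]
for integers $A$ and $B$, where $B=\gamma_5=c_5\geq0$. Put $Z=\gamma_4$ and $\sigma=c_4+c_5$. From $w_4=Z-2\beta_4$ we obtain $2c_4=3Z-A+4B$ and $2\sigma=3Z-A+6B$.

The vector $u$ is orthogonal to $1$ and $j$, and $(u_4,u_5)=(Z,B)$. Project $(u_0,\dots,u_3)$ onto the orthogonal vectors $(1,1,1,1)$ and $(-3,-1,1,3)$. This gives the second of the following three relations:
\begin{align*}
|c|^2&\geq\tfrac14(3N-\sigma)^2+c_4^2+B^2,\\
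|u|^2&\geq Z^2+B^2+\tfrac14(Z+B)^2+\tfrac1{20}(5Z+7B)^2,\\
|w|^2&=70A^2-112AB+70B^2.
\end{align*}
Since $6\sum\mu_{ij}^2=2|c|^2+3|u|^2+|w|^2$, expanding gives
\[
6\sum\mu_{ij}^2\geq\tfrac12(3N-\sigma)^2+4\sigma^2+\Delta,
\]
where
\[
\Delta=3\left(Z+\tfrac A2-2B\right)^2+\tfrac{275}{4}A^2-98AB+\tfrac{431}{10}B^2.
\]
The form in $A,B$ given by the last three terms is positive definite and at least $8B^2$.

By Lemma \ref{mult}(2), $\sigma\geq3N-4K>N/3$. The function $\frac12(3N-\sigma)^2+4\sigma^2$ is increasing in this range, so we may replace $\sigma$ by $3N-4K$. Lemma \ref{mult}(4) then yields
\[
(3N-4K)(2N-3K)+\Delta/6\leq2N-K+1.
\]
Put $s=3N-4K$ and $t=2N-3K$, so that $N=3s-4t$ and $K=2s-3t$. The last inequality and the range of $\theta$ become
\[
(s+5)(4-t)\geq19+\Delta/6,\qquad 0<2t\leq s<32t/9.
\]
So $t\leq3$. For $t=3$ we would need $14\leq s<32/3$. This leaves five cases.
\begin{center}
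\begin{tabular}{c|ccccc}
\hline
$(s,t)$&$(2,1)$&$(3,1)$&$(5,2)$&$(6,2)$&$(7,2)$\\
\hline
$(K,N)$&$(1,2)$&$(3,5)$&$(4,7)$&$(6,10)$&$(8,13)$\\
upper bound for $\Delta$&$12$&$30$&$6$&$18$&$30$\\
$5K-3N$&$-1$&$0$&$-1$&$0$&$1$\\
\hline
\end{tabular}
\end{center}
As $\Delta\leq30$, we have $B\leq1$, and then $(A,B)=(0,0)$ or $(1,1)$. Now $c-w=3\beta$, so $c\equiv w\pmod3$. Also the non-negative integers $K-c_j$ satisfy
\begin{equation}\label{def}
\sum_{j=0}^4(K-c_j)=5K-3N+B\leq1+B.
\end{equation}
If $(A,B)=(1,1)$, then $w=(1,-3,2,2,-3,1)$. All three residues modulo $3$ occur among $c_0,\dots,c_4$, so the sum in (\ref{def}) is at least $3$, a contradiction.

Hence $w=0$ and $c=3\beta$. By (\ref{def}), some $c_j$ equals $K$, so $K\in\{3,6\}$. Then (\ref{def}) gives $c_0=\dots=c_4=K$. Consequently $Z=2K/3$ and $\Delta=4K^2/3$. For $K=6$ this is $48>18$, so $K=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dioph}]
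By Lemma \ref{three}, $\beta=(1,1,1,1,1,0)$ and $\alpha+\gamma=2\beta$. Thus $\gamma_4=2$ and $\gamma_5=0$. Lemma \ref{mult}(3) gives $\sum\gamma_j=5$ and $\sum j\gamma_j=10$. Therefore
\[
Q(X,5)=X(X-1)^2(X-4)^2\quad\text{or}\quad Q(X,5)=X^2(X-2)(X-4)^2.
\]
If $j\leq3$ and $\gamma_j=0$, then $\alpha_j=2$ and $\beta_j=1$. So $Q(j,Y)=\rho(Y-3)^2(Y-4)$, and $Q(j,5)=4\rho$ is the same for all such $j$. In the first case, however, $Q(2,5)=8$ and $Q(3,5)=12$. In the second, $Q(1,5)=-9$ and $Q(3,5)=9$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{cor}]
In the affine case, $\lambda\geq v/8$ by Lemma \ref{affine}, which suffices. In the projective case, choose a positive $\theta_0<37/60$ with $6\theta_0-3>7/10-\varepsilon$. By Lemma \ref{int} and Proposition \ref{dioph}, $k>v^{\theta_0}$ once $v$ is large. Lemma \ref{RW} then gives
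\[
\lambda\geq\frac{k^{(6)}}{6v^3}>v^{7/10-\varepsilon}
\]
for all large $v$. This proves the theorem, and shows that $v$ is bounded when $\lambda$ is fixed.

If $\lambda\leq k$, then Lemma \ref{RW} gives $(k-1)^{(5)}\leq6v^3$. So $\lambda\leq k=O(v^{3/5})$, and $v$ is again bounded.
\end{proof}

\end{document}
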